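\documentclass[11pt,leqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\bV}{\mathbb V}
\newcommand{\bX}{\mathbb X}
\newcommand{\bY}{\mathbb Y}
\newcommand{\Hc}{\bH_{\mathrm c}}
\newcommand{\Hh}{\bH_{\mathrm h}}
\newcommand{\Hs}{\bH_{\mathrm s}}
\newcommand{\Hu}{\bH_{\mathrm u}}
\newcommand{\Mc}{\mathcal M_{\mathrm c}}
\newcommand{\Jc}{\mathcal J_{\mathrm c}}
\newcommand{\bu}{\mathbf u}
\newcommand{\obu}{\overline{\mathbf u}}

\title{Center manifolds for degenerate kinetic equations by the energy method}
\author{Claude}
\date{Autonomous unpublished manuscript}

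\begin{document}

\begin{abstract}
We give a short proof of the center manifold theorem of Pogan and Zumbrun for degenerate evolution equations $A\bu'=Q(\bu)$, such as the steady hard-sphere Boltzmann equation. The graph of the manifold is found directly, by solving a symmetric positive first-order system on the finite-dimensional center subspace. One energy estimate and one contraction give existence and $C^k$ regularity together. The same positivity shows that the graph contains every small bounded weak solution. For Boltzmann's equation, a change of inner product recovers near-Maxwellian localization in velocity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

This paper concerns solutions near equilibrium of the steady equation
\begin{equation}\label{steady}
A\bu'=Q(\bu)
\end{equation}
of a kinetic relaxation system $A^0\bu_t+A\bu_x=Q(\bu)$ on a real Hilbert space $\bH$. The operator $A$ has no kernel, but its inverse may be unbounded, and the Cauchy problem for \eqref{steady} is in general ill-posed in both directions. Pogan and Zumbrun \cite{PZ2} showed that \eqref{steady} nevertheless has finite-dimensional center manifolds. We give a short proof of their theorem under their hypotheses, which are as follows.

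\smallskip
\noindent{\bf Hypothesis (H1)}
\begin{enumerate}
\item[(i)] $A$ is a bounded, injective, self-adjoint operator on $\bH$.
\item[(ii)] $Q(\bu)=B(\bu,\bu)$, where $B$ is a bounded symmetric bilinear map on $\bH\times\bH$ with values in a closed subspace $\bV\neq\bH$ of finite codimension.
\end{enumerate}

\smallskip
\noindent{\bf Hypothesis (H2)} The point $\obu\in\bH$ satisfies $Q(\obu)=0$, and $L:=Q'(\obu)$ has these properties:
\begin{enumerate}
\item[(i)] $L$ is self-adjoint, with kernel $\bV^\perp$.
\item[(ii)] $\langle Lv,v\rangle\le-\delta\|v\|^2$ for some $\delta>0$ and all $v\in\bV$.
\end{enumerate}

\begin{example}\label{e:boltz}
Let $\mathcal Q$ be the hard-sphere collision operator and $M$ a Maxwellian in the velocity $\xi\in\R^3$. Divide the steady Boltzmann equation $\xi_1\partial_x\bu=\mathcal Q(\bu)$ by $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The result is \eqref{steady} with $A=\xi_1/\langle\xi\rangle$ and $Q=\langle\xi\rangle^{-1}\mathcal Q$. It satisfies (H1)--(H2) at $\obu=M$ for the norm $\|w\|=\|\langle\xi\rangle^{1/2}M^{-1/2}w\|_{L^2}$; see \cite{MZ}.
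\end{example}

As in \cite{PZ2}, we first split $w=\bu-\obu$ into a center part $c\in\R^n$ and a hyperbolic part $y$, obtaining
\begin{equation}\label{canon}
c'=Jc+f(c+y),\qquad (\Gamma y)'+Ey=g(c+y).
\end{equation}
Here $J^2=0$, $\Gamma$ is self-adjoint, $E$ is positive definite, and $f$, $g$ are quadratic. The obstacle to the classical construction is that $(\Gamma\partial_x+E)^{-1}$ is bounded on $L^2$ but need not be bounded on $L^\infty$ \cite{PZ1}. Pogan and Zumbrun therefore construct the trajectories on the manifold in exponentially weighted $H^1$ spaces. The truncated nonlinearity is not Lipschitz there. This leads them to norms with two different weights, and then to a scale of such norms in order to differentiate the trajectories with respect to their data.

We take the graph $y=h(c)$ itself as the unknown. It is invariant when
\begin{equation}\label{inv}
\Gamma\,Dh(c)\big[Jc+f(c+h(c))\big]+Eh(c)=g(c+h(c)).
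\end{equation}
The coefficient of each $\partial_jh$ in \eqref{inv} is a scalar multiple of the self-adjoint operator $\Gamma$. Thus, near $c=0$ and in suitable norms, \emph{equation \eqref{inv} is a symmetric positive system on $\R^n$}. It can be solved in $H^s(\R^n)$ by integration by parts, with no use of $\Gamma^{-1}$. Sobolev embedding in the variable $c$ then supplies both the missing sup-norm bound and the $C^k$ regularity. Only the independent variable has to be truncated, so the nonlinearity remains a polynomial in the unknown.

\subsection{Main results}
By a \emph{solution} of \eqref{steady} on an interval $I$ we mean a function $\bu\in L^\infty_{\rm loc}(I,\bH)$ with $(A\bu)'=Q(\bu)$ in the sense of distributions. Functions that agree almost everywhere are identified. This class contains the $C^1$ solutions, the $H^1_{\rm loc}$ solutions, and the locally bounded mild solutions of \cite{PZ2}. Let $\bH=\Hc\oplus\Hs\oplus\Hu$ be the decomposition into center, stable and unstable subspaces of the linearized equation, which is derived in Section~\ref{s:lin}. The following is \cite[Theorem 1.4]{PZ2}.

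\begin{theorem}\label{t:main}
Let (H1) and (H2) hold, and let $k\ge2$ be an integer. There are a $C^k$ map $\Jc:\Hc\to\Hs\oplus\Hu$, an open neighborhood $U$ of $0$ in $\Hc$, and a number $r_0>0$ such that
\[
\Mc=\{\obu+c+\Jc(c):c\in U\}
\]
has the following properties.
\begin{enumerate}
\item[(i)] \emph{Tangency.} $\Jc(0)=0$ and $D\Jc(0)=0$.
\item[(ii)] \emph{Local invariance.} There is a $C^k$ vector field $X$ on $\Hc$ such that the solutions of \eqref{steady} with values in $\Mc$ are exactly the functions $\obu+c+\Jc(c)$, where $c$ solves $c'=X(c)$ in $U$. In particular, through each point of $\Mc$ passes a $C^k$ solution lying in $\Mc$.
\item[(iii)] \emph{Small solutions.} Every solution of \eqref{steady} on $\R$ with $\|\bu-\obu\|_{L^\infty(\R,\bH)}\le r_0$ takes its values in $\Mc$.
\end{enumerate}
\end{theorem}

The proof occupies Sections~\ref{s:lin} and~\ref{s:cm}. It uses only textbook tools: Plancherel's theorem, Sobolev embedding, the Lax--Milgram lemma and the contraction principle, and the spectral theorem to define $\Hs$ and $\Hu$.

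\subsubsection{Boltzmann's equation}
In the setting of Example~\ref{e:boltz}, let $\bY^\sigma\subset\bH$ be the Hilbert space with norm $\|w\|_\sigma=\|\langle\xi\rangle^{1/2}M^{-\sigma}w\|_{L^2}$, where $1/2\le\sigma<1$. Combined with the collision estimates of M\'etivier and Zumbrun \cite{MZ}, our argument also gives the localization result \cite[Proposition 1.8]{PZ2}.

\begin{proposition}\label{p:boltz}
For the hard-sphere Boltzmann equation and $1/2\le\sigma<1$, one has $\Hc\subset\bY^\sigma$, and the map $\Jc$ of Theorem~\ref{t:main} can be chosen of class $C^k$ from $\Hc$ into $(\Hs\oplus\Hu)\cap\bY^\sigma$.
\end{proposition}

Smallness in part (iii) of the theorem is still measured in the weaker norm of $\bH$.

\subsection{Discussion and open problems}
The only earlier proof of Theorem~\ref{t:main} known to us is that of \cite{PZ2}. Zumbrun's survey \cite{Z} shortens the linear reduction and observes that the $L^2$ bound for $(\Gamma\partial_x+E)^{-1}$ is an energy estimate of Friedrichs type, but it keeps the construction in weighted $H^1$ spaces. Equation \eqref{inv} appears in both works, as a means of computing Taylor coefficients of a manifold already constructed. Faye and Scheel \cite{FS} meet a similar difficulty with truncation in $H^1$ for nonlocal equations. Nazarov and Zumbrun \cite{NZ} prove decay and smoothing of small weak solutions on a half-line. For Boltzmann's equation, Liu and Yu \cite{LY} study invariant manifolds by pointwise methods; see \cite{Z} for a discussion of their linear bounds.

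The ideas that we combine are classical. Symmetric positive systems are due to Friedrichs \cite{Fr}. Sacker \cite{Sa} and Moser \cite{Mo} obtained invariant manifolds of ordinary differential equations by solving the invariance equation as a positive first-order system, and their work is the closest precedent for our method. See also Kato \cite{Ka} for nonlinear equations of this type, and Aubin and Da Prato \cite{AD} and de la Llave \cite{dlL} for other treatments of center manifolds through the equation for the graph. Iteration with a bound in a high norm and contraction in a low norm is standard for hyperbolic systems \cite{Ma}, and a version of it is applied to trajectories in \cite{PZ2}. Splitting $\bH$ by means of the indefinite form $\langle A\cdot,\cdot\rangle$ is a device from linear transport theory \cite{GMP}. Our contribution is the observation that the Sacker--Moser approach is unaffected by the degeneracy of $\Gamma$.

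We do not revisit the finite-dimensional analysis of shock profiles that \cite{PZ2} bases on Theorem~\ref{t:main}, nor the exponential approximation property added in \cite{Z}. Our method needs an inner product for which $A$ is symmetric. We do not know whether it has a counterpart for sup norms in velocity.

\medskip
\noindent{\bf Notation.} The inner product and norm of $\bH$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. We write $P_{\mathbb W}$ for the orthogonal projection onto a closed subspace $\mathbb W$, and $A_{11}=P_{\bV^\perp}A|_{\bV^\perp}$. A prime on a function of $x$ denotes $d/dx$, while $D$, $\nabla$ and $\partial^\alpha$ act in $c$. For functions on $\R^n$ with values in a Hilbert space, $H^r$ carries the inner product $(u,v)_{H^r}=\sum_{|\alpha|\le r}(\partial^\alpha u,\partial^\alpha v)_{L^2}$. Fourier transforms take values in the complexified space.

\section{Linearized equations}\label{s:lin}

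In this section we derive \eqref{canon} from (H1) and (H2). The perturbation $w=\bu-\obu$ satisfies
\begin{equation}\label{pert}
(Aw)'=Lw+Q(w).
\end{equation}
By (H2), the range of $L$ is $\bV$, and
\begin{equation}\label{gap}
-\langle Lw,w\rangle\ge\delta\|P_{\bV}w\|^2,\qquad w\in\bH.
\end{equation}
In particular, $\langle Lw,w\rangle=0$ implies $w\in\bV^\perp=\ker L$.

\subsection{Center and hyperbolic subspaces}
Define
\begin{equation}\label{spaces}
\Hc=\{c\in\bH:Lc\in A(\bV^\perp)\},\qquad \Hh=(A\Hc)^\perp .
\end{equation}
For $c\in\Hc$, let $Jc$ be the unique element of $\bV^\perp$ with $AJc=Lc$. Since $\bV^\perp\subset\Hc$ and $J$ vanishes on $\bV^\perp$, we have $J^2=0$. The operator $L$ maps $\Hc$ onto $A(\bV^\perp)\cap\bV=A(\ker A_{11})$ with kernel $\bV^\perp$, so
\[
n:=\dim\Hc=\dim\bV^\perp+\dim\ker A_{11}<\infty.
\]

\begin{lemma}\label{l:split}
Under (H1) and (H2):
\begin{enumerate}
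\item[(i)] $\langle Ac,y\rangle=\langle Lc,y\rangle=0$ for $c\in\Hc$ and $y\in\Hh$;
\item[(ii)] the form $\langle A\cdot,\cdot\rangle$ is nondegenerate on $\Hc$, and $\bH=\Hc\oplus\Hh$;
\item[(iii)] there is $\kappa>0$ with $-\langle Ly,y\rangle\ge\kappa\|y\|^2$ for $y\in\Hh$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{spaces} and $Lc=AJc$.

For (ii), let $w\in\Hc\cap\Hh$. By (i), $\langle Lw,w\rangle=0$, so $w\in\bV^\perp$. Also $Aw$ is orthogonal to $\Hc\supset\bV^\perp$, so $Aw=Lz$ for some $z$, and $z\in\Hc$ by \eqref{spaces}. Then $\langle Lz,z\rangle=\langle Aw,z\rangle=0$. Hence $Aw=Lz=0$, and $w=0$. Thus $\Hc\cap\Hh=\{0\}$, which is the asserted nondegeneracy. Since $\Hh$ is closed and has codimension $\dim A\Hc=n$, it is a complement of $\Hc$.

For (iii), let $P_{\mathrm h}$ be the bounded projection onto $\Hh$ along $\Hc$. It annihilates $\bV^\perp$, so $y=P_{\mathrm h}P_{\bV}y$ for $y\in\Hh$. Thus $\|y\|\le\|P_{\mathrm h}\|\,\|P_{\bV}y\|$, and \eqref{gap} applies.
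\end{proof}

\subsection{Canonical form}
Set
\begin{equation}\label{coeff}
\Gamma=\kappa^{-1}P_{\Hh}A|_{\Hh},\qquad E=-\kappa^{-1}P_{\Hh}L|_{\Hh},\qquad g=\kappa^{-1}P_{\Hh}Q.
\end{equation}
Using Lemma~\ref{l:split}(ii), define $f:\bH\to\Hc$ by
\begin{equation}\label{deff}
\langle Af(w),\phi\rangle=\langle Q(w),\phi\rangle\quad\text{for all }\phi\in\Hc.
\end{equation}
Then $\Gamma$ and $E$ are bounded and self-adjoint on $\Hh$, with $E\ge I$. Moreover $f(w)=F(w,w)$ and $g(w)=G(w,w)$ for bounded symmetric bilinear maps $F$ and $G$.

Write $w=c+y$ with $c\in\Hc$ and $y\in\Hh$. By Lemma~\ref{l:split}, pairing \eqref{pert} with the vectors of $\Hc$ gives the first equation of \eqref{canon}, and pairing it with the vectors of $\Hh$ gives the second. These subspaces span $\bH$, so \emph{\eqref{pert} and \eqref{canon} are equivalent}.

\subsection{Linear flow}
It remains to identify $\Hh$ with $\Hs\oplus\Hu$. If $\Gamma y=0$, then $Ay$ is orthogonal to both $\Hh$ and $\Hc$, so $y=0$. Hence $S=E^{-1}\Gamma$ is injective, and it is self-adjoint for the inner product $\langle E\cdot,\cdot\rangle$. Its spectral subspaces $\Hs$ and $\Hu$ for $(0,\infty)$ and $(-\infty,0)$ therefore satisfy
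\[
\Hh=\Hs\oplus\Hu.
\]
The linearized system is $c'=Jc$, $(Sy)'=-y$. For a continuous solution, $c(x)=c(0)+xJc(0)$, and $y(x)=e^{-x/S}y(0)$ on each spectral subspace on which $S$ is boundedly invertible. Conversely, the last formula defines an exponentially decaying solution on $x\ge0$ if $y(0)\in\Hs$, and on $x\le0$ if $y(0)\in\Hu$. So $\Hs$ and $\Hu$ consist of the data of solutions decaying at $+\infty$ and $-\infty$, respectively, and $\Hc$ consists of the data of solutions on $\R$ with subexponential growth. These are the three subspaces of \cite{PZ2}.

\section{Center manifold construction}\label{s:cm}

We now study \eqref{canon} on $\R^n\oplus\bX$, where $\bX$ is a real Hilbert space with inner product $(\cdot,\cdot)$ and $|c+y|^2=|c|^2+|y|^2$. We assume only that $\Gamma$ and $E$ are bounded operators on $\bX$, that $f$ and $g$ come from symmetric bilinear maps $F$ and $G$, and that
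\begin{equation}\label{small}
\Gamma=\Gamma^*,\qquad (Ey,y)\ge|y|^2,\qquad J^2=0,\qquad |J|,\ |F|,\ |G|\le\eps .
\end{equation}
Fix $k\ge2$. Throughout this section, the constants $C$ and the smallness required of $\eps>0$ depend only on $n$, $k$ and $|\Gamma|$.

The system of Section~\ref{s:lin}, with $\bX=\Hh$, satisfies \eqref{small} for any prescribed $\eps$ once the norms are suitably chosen. Indeed, complete a basis of $\bV^\perp$ to a basis of $\Hc$, multiply the added vectors by a small number, and declare the result orthonormal. This makes $|J|\le\eps$. Then multiply the norms of $\Hc$ and $\Hh$ by the same large constant. This divides $|F|$ and $|G|$ by that constant, and it affects neither $|\Gamma|$ nor the other conditions. Finally, identify $\Hc$ isometrically with $\R^n$.

\subsection{The energy estimate}
Put $s=n+k+1$. The Sobolev inequality $\|u\|_{L^\infty}\le C\|u\|_{H^m}$, $m>n/2$, holds for Hilbert-valued functions by the usual Fourier proof. In particular, $H^s$ embeds in the space of $C^k$ functions with bounded derivatives up to order $k$. Also
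\begin{equation}\label{prod}
\big\|\,|\partial^\alpha u|\,|\partial^\beta v|\,\big\|_{L^2}\le C\|u\|_{H^s}\|v\|_{H^s}
\qquad\text{if }|\alpha|,|\beta|\le s\text{ and }|\alpha|+|\beta|\le s+1,
\end{equation}
because one of the two factors has order at most $(s+1)/2<s-n/2$ and so is bounded. By Leibniz' rule, bounded bilinear maps therefore act boundedly from $H^s\times H^s$ to $H^s$.

For a vector field $a\in H^s(\R^n,\R^n)$ and a function $h:\R^n\to\bX$, set
\[
T_ah=\Gamma(a\cdot\nabla)h+Eh .
\]
This operator is bounded from $H^1$ to $L^2$ and from $H^{s+1}$ to $H^s$.

\begin{lemma}\label{l:energy}
There is $\eta>0$, depending only on $n$, $k$ and $|\Gamma|$, such that the following hold when $\|a\|_{H^s}\le\eta$.
\begin{enumerate}
\item[(i)] $(T_ah,h)_{H^r}\ge\frac12\|h\|_{H^r}^2$ for $r\in\{0,s\}$ and $h\in H^{r+1}(\R^n,\bX)$.
\item[(ii)] For each $b\in H^s(\R^n,\bX)$, the equation $T_ah=b$ has a unique solution $h\in H^s(\R^n,\bX)$, and $\|h\|_{H^s}\le2\|b\|_{H^s}$.
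\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\Gamma$ is self-adjoint, for $v\in H^1$ we have
\[
\big(\Gamma(a\cdot\nabla)v,v\big)_{L^2}
=\frac12\int a\cdot\nabla(\Gamma v,v)
=-\frac12\int(\operatorname{div}a)\,(\Gamma v,v)
\ge-C\|a\|_{H^s}\|v\|_{L^2}^2 .
\]
Apply this to $v=\partial^\alpha h$ for $|\alpha|\le r$. The commutator $\partial^\alpha(a\cdot\nabla h)-a\cdot\nabla\partial^\alpha h$ vanishes if $r=0$. If $r=s$, it is a linear combination of terms $\partial^\beta a_j\,\partial^{\alpha-\beta}\partial_jh$ with $0\ne\beta\le\alpha$, so by \eqref{prod} its $L^2$ norm is at most $C\|a\|_{H^s}\|h\|_{H^s}$. Summing over $\alpha$ and using $(Ey,y)\ge|y|^2$, we get
\[
(T_ah,h)_{H^r}\ge(1-C\eta)\|h\|_{H^r}^2 .
\]
Choose $\eta$ with $C\eta\le1/2$.

(ii) Uniqueness follows from (i) with $r=0$. For existence, let $\Pi_N$ be the Fourier cutoff to frequencies $|\omega|\le N$. It is an orthogonal projection in $H^s$, and on its range the norms of $H^s$ and $H^{s+1}$ are equivalent. Hence $\Pi_NT_a$ is bounded on $\Pi_NH^s$, and it is coercive there by (i). The Lax--Milgram lemma gives $h_N\in\Pi_NH^s$ with
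\[
\Pi_N(T_ah_N-b)=0,\qquad \|h_N\|_{H^s}\le2\|b\|_{H^s}.
\]
As $N\to\infty$, a subsequence converges weakly in $H^s$ to some $h$ obeying the same bound, and along it $T_ah_N\rightharpoonup T_ah$ in $L^2$. For fixed $m$ and $N\ge m$ we have $\Pi_m(T_ah_N-b)=0$. Thus $\Pi_m(T_ah-b)=0$ for every $m$, and $T_ah=b$.
\end{proof}

\subsection{Existence and $C^k$ smoothness of the graph}

\begin{lemma}\label{l:graph}
If \eqref{small} holds with $\eps$ small, there is $h\in C^k(\R^n,\bX)$, with $|h|\le1$ and $|Dh|\le1$ everywhere, that satisfies \eqref{inv} for $|c|\le1$.
\end{lemma}

\begin{proof}
Fix $\theta\in C_0^\infty(\R^n,\R^n)$ with $\theta(c)=c$ for $|c|\le1$. Let $\mathcal B$ be the closed unit ball of $H^s(\R^n,\bX)$, with the $L^2$ distance. It is weakly compact in $H^s$, hence closed in $L^2$, hence complete. For $h\in\mathcal B$ put
\[
a(h)=J\theta+f(\theta+h),\qquad b(h)=g(\theta+h).
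\]
By \eqref{small} and \eqref{prod},
\[
\|a(h)\|_{H^s}+\|b(h)\|_{H^s}\le C\eps .
\]
For small $\eps$, Lemma~\ref{l:energy}(ii) therefore defines $\Phi(h)=T_{a(h)}^{-1}b(h)$, and
\begin{equation}\label{high}
\|\Phi(h)\|_{H^s}\le C\eps\le1 .
\end{equation}
So $\Phi$ maps $\mathcal B$ into itself.

Let $h_1,h_2\in\mathcal B$, and write $a_i$, $b_i$, $\Phi_i$ for $a(h_i)$, $b(h_i)$, $\Phi(h_i)$. We have $a_1-a_2=F(2\theta+h_1+h_2,h_1-h_2)$, and likewise for $b_1-b_2$ with $G$. Since $\|h_i\|_{L^\infty}\le C$,
\[
\|a_1-a_2\|_{L^2}+\|b_1-b_2\|_{L^2}\le C\eps\|h_1-h_2\|_{L^2}.
\]
Subtracting the equations for $\Phi_1$ and $\Phi_2$ gives
\[
T_{a_1}(\Phi_1-\Phi_2)=b_1-b_2-\Gamma\big((a_1-a_2)\cdot\nabla\big)\Phi_2 .
\]
As $\|\nabla\Phi_2\|_{L^\infty}\le C$, Lemma~\ref{l:energy}(i) with $r=0$ yields $\|\Phi_1-\Phi_2\|_{L^2}\le C\eps\|h_1-h_2\|_{L^2}$.

For small $\eps$, then, $\Phi$ is a contraction and has a fixed point $h$. By \eqref{high} and Sobolev embedding, $h\in C^k$ and $|h|,|Dh|\le C\eps\le1$. Where $\theta(c)=c$, the equation $T_{a(h)}h=b(h)$ is \eqref{inv}.
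\end{proof}

\subsection{Invariance, small solutions, and tangency}

\begin{lemma}\label{l:inv}
Let \eqref{small} hold with $\eps$ small. Let $h$ be any function with the properties listed in Lemma~\ref{l:graph}, and set $X(c)=Jc+f(c+h(c))$.
\begin{enumerate}
\item[(i)] If $c(\cdot)$ takes values in the unit ball, then $c+h(c)$ solves \eqref{canon} if and only if $c'=X(c)$.
\item[(ii)] Every solution of \eqref{canon} on $\R$ with $|c+y|\le1$ satisfies $y=h(c)$.
\item[(iii)] $h(0)=0$ and $Dh(0)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $y=h(c)$, the first equation of \eqref{canon} is $c'=X(c)$. It implies the second by the chain rule and \eqref{inv}.

(ii) The first equation of \eqref{canon} shows that $c$ is Lipschitz. So is $h(c)$, and its derivative is $Dh(c)[Jc+f(c+y)]$. By \eqref{canon} and \eqref{inv}, the bounded function $z=y-h(c)$ satisfies
\[
(\Gamma z)'+Ez=g(c+y)-g(c+h(c))-\Gamma\,Dh(c)\big[f(c+y)-f(c+h(c))\big].
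\]
The right side is bounded pointwise by $C\eps|z|$. Hence $\zeta=e^{-\eps|x|}z$ belongs to $L^2(\R,\bX)$ and satisfies
\[
(\Gamma\zeta)'+E\zeta=p,\qquad |p|\le C\eps|\zeta| ,
\]
where $p$ includes the term $-\eps\operatorname{sgn}(x)\Gamma\zeta$ produced by the weight. Taking Fourier transforms gives $(i\omega\Gamma+E)\hat\zeta=\hat p$. Since $\Gamma$ is self-adjoint,
\[
|\hat\zeta|^2\le\operatorname{Re}\big((i\omega\Gamma+E)\hat\zeta,\hat\zeta\big)\le|\hat p|\,|\hat\zeta| .
\]
By Plancherel's theorem, $\|\zeta\|_{L^2}\le\|p\|_{L^2}\le C\eps\|\zeta\|_{L^2}$. For small $\eps$ this forces $\zeta=0$.

(iii) Part (ii), applied to the zero solution, gives $h(0)=0$. Let $W=Dh(0)$. Differentiating \eqref{inv} at $c=0$ gives $\Gamma WJ+EW=0$. Multiplying on the right by $J$ and using $J^2=0$, we find $EWJ=0$. Since $E$ is injective, $WJ=0$. Then $EW=0$, and so $W=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
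By Section~\ref{s:lin}, equation \eqref{steady} is equivalent to \eqref{canon} with $\bX=\Hh=\Hs\oplus\Hu$. Take $\eps$ small enough for Lemmas~\ref{l:graph} and~\ref{l:inv}, and choose norms for which \eqref{small} holds. Let $\Jc$ be the function $h$ of Lemma~\ref{l:graph}, and let $U=\{c\in\Hc:|c|<1\}$. The norms $|\cdot|$ and $\|\cdot\|$ are equivalent on $\bH$, so there is $r_0>0$ such that $\|w\|\le r_0$ implies $|w|\le1/2$. Assertions (i), (ii) and (iii) of the theorem are now parts (iii), (i) and (ii) of Lemma~\ref{l:inv}, respectively.
\end{proof}

\section{Application to Boltzmann's equation}\label{s:boltz}

We return to Example~\ref{e:boltz} and fix $1/2\le\sigma<1$. The multiplication operator $A$ is bounded and self-adjoint on $\bY^\sigma$. The space $\bV^\perp$ consists of polynomial multiples of $M$, so it lies in $\bY^\sigma$. We use the following properties of the hard-sphere operator, due to M\'etivier and Zumbrun \cite[Sections 2--3]{MZ}. They are also the input to the proof in \cite[Section 6]{PZ2}.
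\begin{enumerate}
\item[(B1)] $B$ is a bounded bilinear map from $\bY^\sigma\times\bY^\sigma$ to $\bY^\sigma$.
\item[(B2)] $L=-\nu+K$, where $\nu$ is multiplication by a function lying between two positive constants, and $\|Kw\|_\sigma\le C\|\langle\xi\rangle^{-1/2}w\|_\sigma$ for $w\in\bY^\sigma$.
\item[(B3)] $(L|_{\bV})^{-1}$ maps $\bV\cap\bY^\sigma$ into itself.
\end{enumerate}
The device, used below, of adding a large multiple of the norm of $\bH$ is likewise taken from \cite{MZ,PZ2}.

\begin{proof}[Proof of Proposition~\ref{p:boltz}]
By \eqref{spaces} and (B3), $\Hc\subset\bY^\sigma$. Since $\Hc$ is finite-dimensional, the projection $P_{\mathrm c}=I-P_{\mathrm h}$ satisfies $\|P_{\mathrm c}w\|_\sigma\le C_0\|w\|$ for some $C_0$.

Separating large and bounded velocities in (B2) gives $\|Kw\|_\sigma\le\tau\|w\|_\sigma+C_\tau\|w\|$ for every $\tau>0$. Hence, for some $\delta_1>0$,
\[
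-\langle Lw,w\rangle_\sigma\ge\delta_1\|w\|_\sigma^2-C\|w\|^2,\qquad w\in\bY^\sigma .
\]
Give $\bY^\sigma$ the equivalent inner product $\langle\cdot,\cdot\rangle_*=\langle\cdot,\cdot\rangle_\sigma+\lambda\langle\cdot,\cdot\rangle$, for which $A$ is still self-adjoint. By Lemma~\ref{l:split}(iii), we can fix $\lambda\ge1+C_0^2$ so large that $-\langle Ly,y\rangle_*\ge\kappa_*\|y\|_*^2$ on $\bX_*=\Hh\cap\bY^\sigma$, for some $\kappa_*>0$. Let $P_*$ be the $*$-orthogonal projection of $\bY^\sigma$ onto $\bX_*$, and set
\[
\Gamma_*=\kappa_*^{-1}P_*A|_{\bX_*},\qquad E_*=-\kappa_*^{-1}P_*L|_{\bX_*},\qquad g_*=\kappa_*^{-1}P_*(Q-Af).
\]
By (B1), $g_*$ is a bounded quadratic map on $\Hc\oplus\bX_*$. Choose norms as in Section~\ref{s:cm}, multiplying those of $\Hc$, $\Hh$ and $\bX_*$ by the same constant. Then both $(J,f,\Gamma,E,g)$ and $(J,f,\Gamma_*,E_*,g_*)$ satisfy \eqref{small} with $\eps$ as small as we wish. Note that \eqref{small} does not require $E_*$ to be self-adjoint.

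Lemma~\ref{l:graph}, applied to the second system, gives $h\in C^k(\Hc,\bX_*)$. For $|c|\le1$ and $w=c+h(c)$, its equation says that $P_*R=0$, where
\[
R=A\,Dh(c)[Jc+f(w)]-Lh(c)-Q(w)+Af(w)\in\bY^\sigma .
\]
By Lemma~\ref{l:split}(i) and \eqref{deff}, $R$ is also orthogonal to $\Hc$ in $\bH$. Since $R-P_{\mathrm c}R\in\bX_*$,
\[
0=\langle R,R-P_{\mathrm c}R\rangle_*\ge\|R\|_\sigma^2-C_0\|R\|_\sigma\|R\|+\lambda\|R\|^2\ge\tfrac12\|R\|_\sigma^2 .
\]
Thus $R=0$. Applying $\kappa^{-1}P_{\Hh}$, which annihilates $Af(w)$, shows that $h$ satisfies \eqref{inv} with the original coefficients \eqref{coeff}. The bounds $|h|,|Dh|\le1$ persist in $\Hh$, because $\|\cdot\|\le\|\cdot\|_*$. Lemma~\ref{l:inv} therefore applies to $h$ with $\bX=\Hh$, and we may take $\Jc=h$ in the proof of Theorem~\ref{t:main}.
\end{proof}

\end{document}
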